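\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cls}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Pic}{Pic}

\title[Varieties containing a general curve]{Varieties containing a general curve: an asymptotically sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lou proved that if the general curve of genus $g\geq 22$ embeds in a smooth projective variety $X$ of dimension $n\leq g+1$, then $X$ has a rationally connected subvariety of dimension at least three. We prove this for $n<3g-4\sqrt g$ and show that it fails for $n\geq 3g-2$. We also show that $4\sqrt g$ can be replaced by an absolute constant if the Hodge numbers of Calabi--Yau threefolds are bounded, as recently announced by Xu.
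\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$ unless another field is specified.

Every curve embeds in every smooth projective rationally connected variety of dimension at least three, by a theorem of Sankaran \cite{S11}. Lou \cite{L24} found a converse. Suppose that the general curve of genus $g\geq22$ embeds in a smooth projective variety $X$ of dimension $n$. If $n\leq g+1$, then $X$ has a rationally connected subvariety of dimension at least three. Some bound on $n$ is needed, since the general curve lies on a universal curve of dimension $3g-2$. We show that this example gives the correct bound asymptotically.

All our families have irreducible base, and the \emph{variation} of a family is the dimension of its image in $M_g$. We call a curve \emph{very general} if its moduli point has transcendence degree $3g-3$ over $\mathbb Q$. Every family of maximal variation has a very general member.

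Lou's argument rests on the fact that an $n$-fold covered by curves of geometric genus $g$ with variation $\nu>n+g-2$ is uniruled. K3 surfaces show that this is sharp for $n=2$. Related bounds for curves through several general points are due to Chen, Lazarsfeld and Moretti \cite{CLM26}. For very general curves, much less variation suffices.

\begin{thm}\label{uniruled}
Let $g\geq22$, and let $X$ be a smooth projective variety of dimension $n$. Suppose that $X$ is covered by a family of non-constant morphisms from genus $g$ curves, that some member is very general, and that the variation $\nu$ satisfies
\[
\nu>n-3+4\sqrt g .
\]
Then $X$ is uniruled.
\end{thm}

Our main theorem follows from this criterion.

\begin{thm}\label{main}
Let $g\geq22$, and let $X$ be a smooth projective variety of dimension
\[
n<3g-4\sqrt g .
\]
Given a family of embeddings of genus $g$ curves in $X$ with maximal variation, its general member lies on a rationally connected subvariety of $X$ of dimension at least $3$.
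\end{thm}

By the Lefschetz principle, Theorem \ref{main} holds over every algebraically closed field of characteristic zero. Since $3g-4\sqrt g>2g$, it extends Lou's theorem in every genus $g\geq22$.

Let $n(g)$ be the least dimension of a smooth projective variety that contains the general curve of genus $g$ but no rationally connected subvariety of dimension at least three. Theorem \ref{main} and the example in Proposition \ref{example} give the following.

\begin{cor}
For $g\geq22$ we have $3g-4\sqrt g\leq n(g)\leq3g-2$.
\end{cor}

The only obstacle to a bounded error term comes from Calabi--Yau threefolds, by which we mean smooth projective threefolds with $K\cong\cO$ and $H^1(\cO)=H^2(\cO)=0$.

\begin{thm}\label{constant}
There is an absolute constant $c$ with the following property. Let $g\geq22$, and suppose that every Calabi--Yau threefold has $h^{2,1}<2g-4$. Then Theorem \ref{uniruled} holds for $\nu>n+c$, and Theorem \ref{main} holds for $n<3g-3-c$.
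\end{thm}

A recent preprint of Xu \cite{X26} states that the Hodge numbers of Calabi--Yau threefolds are uniformly bounded. Granting that result, Theorem \ref{constant} gives
\[
n(g)=3g-O(1).
\]
Nothing else in this paper depends on \cite{X26}. We do not know whether $n(g)=3g-2$ for large $g$.

Like Lou, we study the sections of the normal sheaf of a general member of the family. In place of Clifford's theorem we use Brill--Noether bounds in ranks two and three, which we prove by degeneration. They force many of the sections into a subbundle of rank one, or of rank at most two for Theorem \ref{constant}. We integrate this subbundle to a surface or a threefold in $X$, and show that it has too few moduli to contain a very general curve.

\section{Proofs}

Let $C$ be a very general curve. Its Jacobian is simple, so a non-constant morphism from $C$ is birational onto its image unless that image is rational. By the Brill--Noether--Petri theorem \cite{G82}, every line bundle $L$ on $C$ satisfies $h^0(L)h^1(L)\leq g$, and
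\begin{equation}\label{BN}
\begin{aligned}
\deg L\leq g-1&\ \Longrightarrow\ h^0(L)\leq\sqrt g,\\
h^0(L)\geq2&\ \Longrightarrow\ \deg L\geq g/2+1\ \text{ and }\ h^0(K_C-2L)=0 .
\end{aligned}
\end{equation}

We need analogous bounds in ranks two and three. Earlier results in rank two include a bound linear in $g$ due to Bakker and Farkas \cite{BF18}, and the case of canonical determinant, due to Teixidor i Bigas \cite{T08}. Through Lemma \ref{subbundle}, the ground field is any algebraically closed field of characteristic zero.

Let $C_0=J_1\cup\dots\cup J_g$ be a chain of elliptic curves, with distinct points $p_i,q_i\in J_i$ and with $q_i$ glued to $p_{i+1}$. We identify $\Pic^0(C_0)$ with $\prod J_i$. Cutting a torsion-free sheaf $G$ at a node gives an exact sequence
\begin{equation}\label{cut}
0\to G\to G'\oplus G''\to Q\to0 .
\end{equation}
Here $G'$ and $G''$ are the restrictions modulo torsion to the two subchains, and $Q$ is a vector space at the node, of dimension at most the rank of $G$ on either branch. Call a sheaf \emph{nonpositive} if all its subsheaves have $\chi\leq0$. The next lemma is a version for chains of a theorem of Raynaud \cite{R82}.

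\begin{lem}\label{vanishing}
If $G$ is nonpositive and has rank at most $3$ on every component, then $H^0(G\otimes\xi)=0$ for general $\xi\in\Pic^0(C_0)$.
\end{lem}

\begin{proof}
On an elliptic curve, Atiyah's classification shows that $h^0$ of a general degree zero twist of a bundle equals the largest Euler characteristic of a subsheaf. This settles the case of one component. We induct, cutting at the first node.

For a subspace $B\subseteq Q$, let $G'_B\subseteq G'$ and $G''_B\subseteq G''$ be its preimages. Let $\alpha(B)$ and $\beta(B)$ be the largest Euler characteristics of subsheaves of $G'_B$ and $G''_B$. Both are non-negative, and
\[
\alpha(B)+\beta(B)\leq\dim B,\qquad
\beta(B)+\beta(B')\leq\beta(B+B')+\beta(B\cap B').
\]
The first inequality follows by gluing two subsheaves to a subsheaf of $G$, and the second by taking sums and intersections.

Since $\alpha(0)=0$, the space $A_\xi=H^0(G'\otimes\xi)$ embeds in $Q$ for general $\xi\in J_1$. For any fixed $B$ and general $\xi$ we have $\dim(A_\xi\cap B)=\alpha(B)$. Moreover,
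\[
H^0(G\otimes(\xi,\xi''))\cong H^0(G''_{A_\xi}\otimes\xi'').
\]
By induction and semicontinuity, it suffices to find one such $\xi$ with $\beta(A_\xi)=0$. Suppose there is none. Then $0\neq A_\xi\neq Q$ for general $\xi$, which leaves two cases.

Suppose $\dim A_\xi=1$. If $\beta(B)=\dim B$, then $\alpha(B)=0$. For general $\xi$, the space $B+A_\xi$ is then strictly larger and satisfies the same equality. Starting from $B=0$, we get an infinite increasing sequence of subspaces, which is absurd.

Suppose $\dim A_\xi=2$ and $\dim Q=3$, so that $\beta(Q)=1$. If $\beta(B)\geq1$, then $\alpha(B)<\dim B$. For general $\xi$, the space $B\cap A_\xi$ is then strictly smaller, and $\beta(B\cap A_\xi)\geq1+1-1$. Starting from $B=Q$, we get an infinite decreasing sequence, which is also absurd.
\end{proof}

Call a subspace $U\subseteq H_1\otimes\dots\otimes H_\ell$ \emph{narrow} if there are subspaces $U_j\subseteq H_1\otimes\dots\otimes H_j$ of dimension at most $2$ with $U_\ell=U$ and $U_j\subseteq U_{j-1}\otimes H_j$.

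\begin{lem}\label{theta}
Let $G$ be nonpositive, of rank $r\leq3$ on every component, with $\chi(G)=0$. There are line bundles $L_i$ of degree $r$ on $J_i$ and a nonzero $\theta\in\bigotimes H^0(L_i)$ such that
\[
h^0(G\otimes\xi)\leq\mult_\xi\theta\qquad\text{for all }\xi\in\textstyle\prod J_i .
\]
If $r=2$, then $\theta$ spans a narrow line.
\end{lem}

\begin{proof}
Locally in $\xi$, the cohomology of $G\otimes\xi$ is computed by a square matrix. Its determinant $\theta$ is nonzero by Lemma \ref{vanishing}, and vanishes to order at least the corank. It is a section of the inverse determinant of cohomology. Cutting at every node shows that this line bundle is algebraically equivalent to an exterior product of line bundles of degree $r$. Hence it is itself such a product.

Let $r=2$. Cut at one node, and normalize the Poincar\'e bundle there. On a product of dense open sets, $H^1(G'\otimes\xi')$ and $H^1(G''\otimes\xi'')$ vanish. There, in a product trivialization, $\theta$ is the determinant of
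\[
H^0(G'\otimes\xi')\oplus H^0(G''\otimes\xi'')\to Q .
\]
As $\dim Q\leq2$, it is a sum of at most two products of a function of $\xi'$ and a function of $\xi''$. Thus the smallest subspace $U_j$ with $\theta\in U_j\otimes\bigotimes_{i>j}H^0(L_i)$ has dimension at most $2$. The required inclusions follow from minimality.
\end{proof}

We bound the zeros of $\theta$ using Tate curves. Let $k'$ be the field of Puiseux series in $t$ over an algebraically closed field $k$ of characteristic zero. Normalize its valuation by $v(t)=1$, and use the absolute value $2^{-v}$. On the Tate curve $T_M=k'^*/t^{M\mathbb Z}$, the series
\[
\vartheta_0(z)=\sum_{j\in\mathbb Z}t^{Mj^2}z^{2j},\qquad
\vartheta_1(z)=\sum_{j\in\mathbb Z}t^{M(j^2+j)}z^{2j+1}
\]
form a basis of sections of a line bundle of degree two. The function $x=\vartheta_1/\vartheta_0$ is invariant under $z\mapsto z^{-1}$, so it ramifies only at $\pm1$ and $\pm t^{M/2}$. For $|v(z)|<M/2$, comparing terms gives
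\begin{equation}\label{tate}
|\vartheta_0(z)|=1,\qquad |x(z)|\leq2^{|v(z)|},\ \text{ with equality if }v(z)\neq0 .
\end{equation}

The next statement is designed for induction. A \emph{pair} is an unordered pair of points, possibly equal. The distance $d(D,D')\in\{0,1,2\}$ is the least number of entries that must be changed to turn $D$ into $D'$. The \emph{length} of a sequence of pairs is the sum of the distances between consecutive terms.

\begin{lem}\label{zeros}
Let $\Sigma$ be a finite interval of integers, and let $\ell\geq0$. Over some algebraically closed field of characteristic zero, there are elliptic curves $J_1,\dots,J_\ell$ and a point $\eta=(\eta_i)\in\prod J_i$, with all $\eta_i\neq0$, such that the following holds. For all line bundles $L_i$ of degree two, all narrow $U\subseteq\bigotimes H^0(L_i)$, and all sequences $(D_s)_{s\in\Sigma}$ of pairs in the space of lines $\mathbb P(U)$,
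\[
\sum_{s\in\Sigma}\ \max_{\phi\in D_s}\mult_{s\eta}\phi\ \leq\ 8\ell+\len(D_s).
\]
\end{lem}

\begin{proof}
The case $\ell=0$ is trivial. Suppose that $J_1,\dots,J_{\ell-1}$ and a point $\eta'$ have been chosen over $k$. Extend scalars to $k'$, choose $M$ with $\Sigma\subset(-M/4,M/4)$ and $M>1$, and put $J_\ell=T_M$ and $\eta_\ell=t$.

The bundle $L_\ell$ is a translate of the bundle above by some $z_0$. Translation by the $2$-torsion point $t^{M/2}$ preserves it, so we may assume $|v(z_0)|\leq M/4$. Put $s_0=-v(z_0)$. By \eqref{tate}, $H^0(L_\ell)$ has a basis $\sigma_0,\sigma_1$ such that, for all $s\in\Sigma$, we have $\sigma_0(s\eta_\ell)\neq0$ and the function $y=\sigma_1/\sigma_0$ satisfies
\[
r_s:=|y(s\eta_\ell)|=2^{|s-s_0|}.
\]
(If $s_0\in\Sigma$, add an element of $k$ to $y$ to obtain equality there.) Also, $y$ is unramified at $s\eta_\ell$ unless $s=s_0$.

For $i<\ell$, extend $L_i$ over the valuation ring, with reduction $\cls L_i$. This gives a norm on $\bigotimes_{i<\ell}H^0(L_i)$. A nonzero element $\psi$, rescaled to norm one, has a reduction $\cls\psi\in\mathbb P(\bigotimes_{i<\ell} H^0(\cls L_i))$, and $\mult_{s\eta'}\psi\leq\mult_{s\eta'}\cls\psi$. The reduction $\cls U_{\ell-1}$ of $U_{\ell-1}$ is narrow.

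Write $\phi\in U$ as $\phi_0\sigma_0+\phi_1\sigma_1$ with $\phi_0,\phi_1\in U_{\ell-1}$, and set
\[
\rho(\phi)=\|\phi_0\|/\|\phi_1\|\in[0,\infty].
\]
Call the values of $\rho$ on entries of the $D_s$ \emph{critical}. Let $\rho_1$ be the least and $\rho_2$ the greatest.

If $\rho_1<\rho_2$, then all $\phi$ with $\rho(\phi)>\rho_1$ have the same reduction $\cls{\phi_0}=:A$. Indeed, suppose $\phi$ and $\phi'$ had different reductions. They would span $U$, and $\|a\phi_0+b\phi'_0\|=\max(\|a\phi_0\|,\|b\phi'_0\|)$ for all $a,b$. This would give $\rho\geq\min(\rho(\phi),\rho(\phi'))>\rho_1$ on all of $\mathbb P(U)$. Likewise, all $\phi$ with $\rho(\phi)<\rho_2$ have the same reduction $\cls{\phi_1}=:B$.

For a non-critical $r>0$ and a pair $D=\{\phi,\phi'\}$ of our sequence, define a pair $D^r$ in $\mathbb P(\cls U_{\ell-1})$ and an integer $\Psi_r(D)\in[0,4]$ as follows, counting entries with multiplicity:
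\[
\begin{array}{c|c|c}
 & D^r & \Psi_r(D)\\ \hline
r<\rho_1 & \{\cls{\phi_0},\cls{\phi'_0}\} & 0\\
\rho_1<r<\rho_2 & \{A,B\} & 1+\#\{\text{entries of $D$ with }\rho<r\}\\
r>\rho_2 & \{\cls{\phi_1},\cls{\phi'_1}\} & 4
\end{array}
\]
These have three properties.
\begin{enumerate}
\item[(a)] For $\phi\in D$, the pair $D^r$ contains $\cls{\phi_0}$ if $\rho(\phi)>r$, and $\cls{\phi_1}$ if $\rho(\phi)<r$.
\item[(b)] $d(D^r,D'^r)+|\Psi_r(D)-\Psi_r(D')|\leq d(D,D')$.
\item[(c)] If $r<r'$, then $d(D^r,D^{r'})+\#\bigl(\rho(D)\cap(r,r')\bigr)\leq\Psi_{r'}(D)-\Psi_r(D)$, where $\rho(D)$ is the set of values of $\rho$ on $D$.
\end{enumerate}
The first two are immediate. For (c), it is enough to cross a single critical value, attained by $j$ entries of $D$. If $\rho_1=\rho_2$, the left side is at most $3$ and the right side is $4$. If the value lies strictly between $\rho_1$ and $\rho_2$, the two sides are $\min(j,1)$ and $j$. In the remaining cases the right side is $1+j$. The left side is at most $3$, and if $j\leq1$ it is at most $1+j$, because the two pairs share $A$ or $B$.

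Choose $\tilde r_s\in(r_s,2r_s)$ with no critical value in $(r_s,\tilde r_s]$, and put $D'_s=D_s^{\tilde r_s}$. Let $\tau_s=1$ if $r_s\in\rho(D_s)$, and $\tau_s=0$ otherwise. We claim that
\begin{equation}\label{step}
\max_{\phi\in D_s}\mult_{s\eta}\phi\leq\max_{\psi\in D'_s}\mult_{s\eta'}\psi+
\begin{cases}\tau_s,&s\neq s_0,\\2\tau_s,&s=s_0.\end{cases}
\end{equation}
To see this, put $y_s=y(s\eta_\ell)$ and write
\[
\phi/\sigma_0=(\phi_0+y_s\phi_1)+(y-y_s)\phi_1 .
\]
The Taylor series of the two summands have no monomial in common. So the multiplicity of $\phi$ is at most that of either summand. If $\rho(\phi)>r_s$, the first summand reduces to $\cls{\phi_0}$, and if $\rho(\phi)<r_s$, it reduces to $\cls{\phi_1}$. If $\rho(\phi)=r_s$, we use the second summand. In each case (a) gives \eqref{step}.

By (b) and (c), for any non-critical $r<r_s$ and any pair $D$ of the sequence,
\[
d(D^r,D'_s)+\tau_s\leq d(D,D_s)+\Psi_{\tilde r_s}(D_s)-\Psi_r(D).
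\]
Start from $(r,D)=(r_*,D_{s_*})$, where $r_*<1$ is non-critical and $s_*\in\Sigma$ is nearest to $s_0$. Apply this inequality to the elements $s\geq s_0$ in increasing order, replacing $(r,D)$ by $(\tilde r_s,D_s)$ after each step. From the same starting point, do the same for the elements $s\leq s_0$ in decreasing order. In each run the terms $\Psi$ telescope to at most $4$. Adding the two runs gives
\[
\len(D'_s)+\sum_{s\geq s_0}\tau_s+\sum_{s\leq s_0}\tau_s\leq\len(D_s)+8 .
\]
Together with \eqref{step} and the inductive hypothesis for $(D'_s)$, this proves the lemma.
\end{proof}

\begin{prop}\label{bundles}
Let $E$ be a semistable bundle on a very general curve of genus $g\geq2$.
\begin{enumerate}
\item If $\rk E=2$, then $h^0(E)h^1(E)\leq16g$.
\item If $\rk E\leq3$ and $\mu(E)\leq(1-\epsilon)(g-1)$ with $\epsilon>0$, then $h^0(E)\leq c(\epsilon)$, a constant depending only on $\epsilon$.
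\end{enumerate}
\end{prop}

\begin{proof}
We use Langton's theorem \cite[Theorem 2.B.1]{HL10}: a semistable sheaf over the generic point of a discrete valuation ring has a flat extension with semistable special fiber. It shows that each assertion is an open condition on $M_g$. So it suffices to prove each for one curve over some algebraically closed field of characteristic zero.

Let $C$ be the geometric generic fiber of a regular smoothing of a chain $C_0$, with sections $p$ and $q$ through $p_1$ and $q_g$. The line bundle $\cO(q-p+\sum iJ_i)$ restricts on $C_0$ to $\eta=(q_i-p_i)_i$. By Langton's theorem, a semistable bundle $E'$ on $C$ with $\chi(E')=0$ specializes, after finite base change, to a nonpositive sheaf $G$. If $\rk E'\leq3$, let $\theta$ be given by Lemma \ref{theta}.

(1) Choose the chain by Lemma \ref{zeros}, with $\ell=g$ and $\Sigma=[-2g,2g]$. For $\rk E'=2$, semicontinuity and the constant sequence $D_s=\{\theta,\theta\}$ give
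\begin{equation}\label{sum}
\sum_{|s|\leq2g}h^0\bigl(E'(sq-sp)\bigr)\leq8g .
\end{equation}
Write $h^0(E)=h$ and $h^1(E)=h+b$. By Serre duality we may assume $b\geq0$, and we may assume $h>0$. Then $b\leq2g-2$, and $h\leq g+1$ by Clifford's theorem for semistable bundles.

Choose bundles $E_j$, $j\in\mathbb Z$, with $E_0=E$, with $E_j\subset E_{j+1}$ of colength one, and with $E_{j+2}=E_j(q)$. Then $E'=E_b$ has $\chi=0$. It is semistable: for $b$ odd, $E$ has odd degree, and an elementary transformation of a stable rank two bundle is semistable.

We have $E'(sq-sp)=E_{b+2s}(-sp)$. This has at least $h-2s$ sections for $s>0$, and at least $h-\max(0,-b-2s)$ sections for $s\leq0$. The positive terms among these lower bounds sum to at least $h(h+b)/2$. Now apply \eqref{sum}.

(2) Fix an integer $\ell\geq12/\epsilon$, and put $\delta=3\cdot2^\ell$ and $m=\lfloor\epsilon(g-1)/2\rfloor$. Take $J_i=T_M$ and $\eta_i=t^{(\delta+1)^i}$, with $M>2(m+1)(\delta+1)^g$.

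Let $I$ be a set of at most $\ell$ indices, and let $\theta_I\in\bigotimes_{i\in I}H^0(L_i)$ be nonzero, where $\deg L_i\leq3$. We claim that
\begin{equation}\label{block}
\sum_{s=0}^m\mult_{-s\eta}\theta_I\leq3\ell(\delta+1)^\ell .
\end{equation}
Each multiplicity is at most $3\ell$. The norm of $\theta_I$ under the product of the double covers $x$ is a nonzero polynomial of degree at most $\delta$ in each variable. Evaluate its terms at $-s\eta$ for $1\leq s\leq m$. By \eqref{tate}, their valuations are affine functions of $s$ with distinct slopes. So one term strictly dominates for all but fewer than $(\delta+1)^\ell$ values of $s$. This proves \eqref{block}.

Let $D_0$ consist of three smooth points of $C_0$ on each $J_i$ with $\ell\mid i$, and lift it to a divisor $D$ on $C$. The bundle $E(D+mq)$ has slope at most $g-1$, so it is nonpositive. A nonpositive bundle with $\chi<0$ has a largest subsheaf with $\chi=0$, and this is a proper subbundle. Enlarging the bundle at one point, in a direction outside this subbundle, preserves nonpositivity. Hence $E(D+mq)\subseteq E'$ for a semistable $E'$ of the same rank with $\chi=0$. Therefore
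\[
h^0(E)\leq h^0\bigl(G(-D_0)\otimes\eta^{-s}\bigr)\qquad(0\leq s\leq m).
\]

Let $G_i$ be the restriction of $G$ to $J_i$ modulo torsion. Since $G_i(-p_i-q_i)\subseteq G$, all slopes of $G_i$ are at most $2$. So the sections on the right vanish on every $J_i$ with $\ell\mid i$. The remaining components form at most $g$ blocks $I$, each of length less than $\ell$.

Let $G_I\subseteq G$ be the largest subsheaf supported on the block $I$. Let $\theta_I\neq0$ be obtained from $\theta$ by fixing general values of the coordinates outside $I$. Since $G_I\otimes\xi$ does not depend on those coordinates, $h^0(G_I\otimes\xi)\leq\mult_\xi\theta_I$. Summing \eqref{block} over the blocks gives
\[
(m+1)h^0(E)\leq3g\ell(\delta+1)^\ell .
\]
Since $m+1\geq\epsilon g/4$, the assertion follows.
\end{proof}

If $V\subseteq H^0(N)$ generically generates a bundle $N$, call $\dim V-\rk N$ the \emph{excess} of $(N,V)$.

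\begin{lem}\label{subbundle}
Let $C$ be very general of genus $g\geq22$. Let $(N,V)$ have excess $e$, with $\deg N\leq2g-2$.
\begin{enumerate}
\item We have $e\leq h^0(\det N)-1\leq g-1$.
\item If $e+2>4\sqrt g$, then some line subbundle $F\subseteq N$ satisfies $\dim(V\cap H^0(F))>3\sqrt g$.
\item Some subbundle $F\subseteq N$ of rank at most two satisfies
\[
\dim(V\cap H^0(F))-\rk F\geq e-3c(1/3).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Replace $N$ by the subsheaf generated by $V$; we saturate $F$ at the end. For $1\leq r\leq\rk N$, the quotient of $N$ by $\rk N-r$ general elements of $V$ is a globally generated bundle $E$ of rank $r$. It has $\det E=\det N$ and $h^0(E)\geq e+r$. Taking $r=1$ proves (1).

Let $Q$ be the Harder--Narasimhan quotient of $E$ of least slope. Let $V'=\ker(V\to H^0(Q))$, let $N'$ be the subsheaf it generates, and let $e'$ be the excess of $(N',V')$. The kernel of $N\to Q$ is an iterated extension of semistable bundles of non-negative slope, so no subsheaf of it has larger degree. Hence
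\[
\rk N'<\rk N,\qquad\deg N'\leq\deg N-\deg Q,\qquad e'\geq e-(h^0(Q)-\rk Q).
\]
If $h^0(Q)>\rk Q$, then $\deg Q\geq g/2+1$ by (1) and \eqref{BN}.

For (3), repeat this operation with $r=3$ until the rank is at most two. Each $Q$ has slope at most $\frac23(g-1)$, so $h^0(Q)\leq c(1/3)$. For degree reasons, the excess drops at most three times.

For (2), repeat it with $r=2$, and put $h=e+2$ for the initial excess $e$. We show inductively that the quotients $Q$ are line bundles whose degrees sum to at most $g-2$.

Assume this for the steps already made. At most one of their quotients has $h^0(Q)\geq2$. Write $h^0(Q)=u+1$ for that quotient, and put $u=0$ if there is none. Then $u+1\leq\sqrt g$, and $h^0(Q)h^1(Q)\leq g$ gives
\[
\deg Q\geq u\Bigl(1+\frac g{u+1}\Bigr)\geq3u .
\]
If the current rank is at least two, the next bundle $E$ therefore satisfies
\[
h^0(E)\geq h-u>3\sqrt g,\qquad h^0(E)h^1(E)\geq(h-u)(h+2u)\geq h^2>16g .
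\]
By Proposition \ref{bundles}, $E$ is unstable. Its destabilizing line subbundle has degree at least $g$, since otherwise \eqref{BN} would give $h^0(E)\leq2\sqrt g$. Thus the new $Q$ is a line bundle of degree at most $\deg E-g$, which completes the induction.

The excess stays positive, so the process ends in rank one, with at least $h-u-1>3\sqrt g$ sections.
\end{proof}

We now return to geometry over $\mathbb C$. For a non-constant morphism $f$ from a curve to a smooth variety, let $\cls N_f$ be the normal sheaf modulo torsion. The following facts are standard; for the first, compare \cite{AC81,L24}.

\begin{lem}\label{count}
\leavevmode
\begin{enumerate}
\item Consider a family over $Z$, with variation $\nu$, of morphisms to a smooth variety that are birational onto their images. For general $z$, the characteristic map $T_zZ\to H^0(\cls N_{f_z})$ has rank at least $\nu$.
\item Let $Y$ be smooth, projective and defined over a field of transcendence degree $\tau$ over $\mathbb Q$. If $C$ is very general and $f:C\to Y$ is birational onto its image, then $3g-3\leq\tau+h^0(\cls N_f)$.
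\item A projective variety can be defined over a field whose transcendence degree is at most the dimension of its Kuranishi space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over a dense open set, the kernels form a subbundle of $T_Z$. Over an arc tangent to it, the evaluation map has rank one. The image curve is then constant, and so is its normalization.

(2) Spread out $(C,f)$ over the algebraic closure of the field of definition of $Y$. It becomes a generic member of a family with variation at least $3g-3-\tau$, and (1) applies.

(3) Take a field of definition of least transcendence degree $\tau$. Spread out to a flat family over an affine $\cls{\mathbb Q}$-variety of dimension $\tau$. If the Kuranishi space had smaller dimension, uncountably many fibers would be isomorphic to the given variety. The locus of such fibers is a countable union of constructible sets, so it would contain a curve. Some coordinate is non-constant on this curve and takes an algebraic value at one of its points. That point has transcendence degree less than $\tau$, a contradiction.
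\end{proof}

The next proposition adapts to singular curves the kind of moduli count made by Sernesi \cite{S15} for smooth curves on surfaces.

\begin{prop}\label{surface}
Let $C$ be very general of genus $g\geq22$, and let $S$ be a minimal smooth projective surface that is not uniruled. If $f:C\to S$ is birational onto its image, then $h^0(\cls N_f)\leq\min(3\sqrt g,30)$.
\end{prop}

\begin{proof}
Put $L=\cls N_f$, $a=h^0(L)$, $b=h^1(L)$ and $d=\deg L=g-1+a-b$. Suppose that $a$ exceeds the bound. Since $ab\leq g$, we have $9b^2<g$ if $g\leq100$, and $30b<g$ if $g>100$. As $g\geq22$, in either case
\begin{equation}\label{bsmall}
g>11b+9 .
\end{equation}

Let $\Gamma=f(C)$ and $K=K_S$, and let $R$ be the ramification divisor of $f$. There is an exact sequence
\begin{equation}\label{conormal}
0\to L^{-1}\to f^*\Omega_S\to K_C(-R)\to0 .
\end{equation}
Thus $f^*K=K_C-R-L$, and by adjunction $f^*\Gamma-L$ is effective. It follows that
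\[
\Gamma^2\geq d>0,\qquad0\leq K\cdot\Gamma\leq2g-2-d=g-1-a+b,
\]
and in particular $a\leq g$. By \eqref{BN}, $h^0(f^*K-L)=0$.

Since $f^*\Gamma$ is effective, every effective class on $S$ pulls back to an effective class. Hence $K-\Gamma$ is not effective, and $p_g(S)\leq h^0(f^*K)\leq b$.

Since $\Gamma^2>0$, the simple Jacobian of $C$ surjects onto the Albanese variety of $S$. But $\chi(\cO_S)\geq0$ gives $q(S)\leq1+b<g$. So $q(S)=0$, and then $h^0(T_S)=0$ because $S$ is not uniruled. Lemma \ref{count} and the formula $\chi(T_S)=2K^2-10\chi(\cO_S)$ give
\begin{equation}\label{moduli}
3g-3\leq a+h^1(T_S)\leq a+10(1+b)-2K^2+h^0(\Omega_S(K)).
\end{equation}

If $\kappa(S)=0$, then $S$ is a K3 or Enriques surface, and $h^0(\Omega_S(K))=0$. If $\kappa(S)=1$, let $P$ be a general fiber of the elliptic fibration $S\to\mathbb P^1$. Then $P\cdot\Gamma\geq g/2+1$ by \eqref{BN}. By Miyaoka's generic semipositivity theorem \cite{M87}, every invertible subsheaf $A\subseteq\Omega_S$ has $A\cdot\Gamma\leq K\cdot\Gamma$, since $\Gamma$ is nef. Hence $H^0(\Omega_S(K-8P))=0$. The restriction of $\Omega_S(K)$ to $P$ is an extension of $\cO_P$ by $\cO_P$, so $h^0(\Omega_S(K))\leq16$. In both cases \eqref{moduli} gives $2g\leq10b+29$. This contradicts \eqref{bsmall} and $g\geq22$.

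Now let $S$ be of general type. We claim that $H^0(\Omega_S(K-\Gamma))=0$. Otherwise the semistability of $\Omega_S$ with respect to $K$ \cite{E88} gives $K\cdot\Gamma\leq\frac32K^2$. The Hodge index theorem and the Bogomolov--Miyaoka--Yau inequality then give
\[
d\leq\Gamma^2\leq\tfrac32K\cdot\Gamma\leq\tfrac94K^2\leq\tfrac{81}4(1+b).
\]
For $g>100$ this is impossible, since $d>g-b$ and $b<g/30$. For $g\leq100$, the inequality $d\leq\frac32(2g-2-d)$ gives $a-b<g/5$, whereas $a-b>\frac83\sqrt g>g/5$. This proves the claim.

Restricting to $C$ and using \eqref{conormal}, we obtain
\[
h^0(\Omega_S(K))\leq h^0(K_C+f^*K)=g-1+K\cdot\Gamma\leq2g-2-a+b .
\]
Now \eqref{moduli} gives $g\leq11b+9$, contradicting \eqref{bsmall}.
\end{proof}

We next show how subbundles of the normal sheaf produce subvarieties. Suppose that $X$ is not uniruled, has dimension $n$, and is covered by a family
\[
Z\xleftarrow{\ \pi\ }\cC\xrightarrow{\ \Phi\ }X
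\]
of non-constant morphisms with variation $\nu$ and with a very general member.

Cut $Z$ down, through a very general point, to a subvariety of dimension $\nu$ with the same variation. Replace $X$ by a resolution of the subvariety swept out. This does not increase $n$. The new variety is not uniruled, because it passes through a very general point of the old one. The image curves are therefore not rational. After shrinking $Z$, we may assume that $Z$ is smooth and that the morphisms are birational onto their images.

Let $f:C\to X$ be the geometric generic member. Let $N=\cls N_f$, and let $V$ be the tangent space of $Z$ there. By Lemma \ref{count}, $V\subseteq H^0(N)$. It generates $N$ generically because $\Phi$ is dominant. By Miyaoka--Mori \cite{MM86}, $K_X\cdot C\geq0$. Thus
\begin{equation}\label{setup}
\deg N\leq2g-2,\qquad e:=\dim V-\rk N\geq\nu-n+1 .
\end{equation}

\begin{prop}\label{leaves}
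In this situation, let $F\subseteq N$ be a subbundle of rank $r\geq1$. Put $W=V\cap H^0(F)$, and let $e'$ be the excess of $(N/F,V/W)$. Suppose that every subspace of $W$ of codimension at most $r(e'+2)$ generically generates $F$.

Then there is a non-uniruled subvariety of $X$ of dimension $r+1$ such that each of its smooth projective models $Y$ carries a holomorphic family of morphisms with the following properties. The very general member $f':C'\to Y$ is birational onto its image, and $C'$ is very general. Its characteristic map is injective, generically generates $\cls N_{f'}$, and generically agrees with a very general specialization of $W\otimes\cO\to F$.
\end{prop}

\begin{proof}
After an \'etale base change, $F$ spreads out over $Z$, and $W$ spreads out to a subbundle $\cW\subseteq T_Z$. We keep the same letters for the objects at a very general point $z\in Z$. We first show that $\cW$ is integrable. Let $\lambda:\Lambda^2W\to V/W$ be induced by the Lie bracket.

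Near a general point $x\in C$, the map $d\pi$ identifies $\ker d\Phi$ with the bundle of tangent vectors to $Z$ whose normal sections vanish at the given point. Moreover, $\ker d\Phi\cap d\pi^{-1}(\cW)$ is a subbundle there. If $w_1,w_2\in W$ vanish at $x$, they lift to local sections of this subbundle. The bracket of the lifts lies in $\ker d\Phi$, and its image in $V/W$ is $\lambda(w_1,w_2)$. Hence $\lambda(w_1,w_2)\in H^0(N/F)$ vanishes at $x$.

Let $W_j\subseteq W$ consist of the sections vanishing at $j$ general points. No nonzero element of $V/W$ vanishes at $e'+1$ general points, so $\lambda$ is zero on $W_{e'+1}$. Take the least $j$ such that $\lambda$ is zero on $W_j$, and suppose $j>0$.

Let $\omega$ be a nonzero scalar component of $\lambda$ on $W_{j-1}$. For general $x$, the subspace $W_{j-1}(-x)$ is isotropic of codimension at most $r$. So the radical of $\omega$ has codimension at most $2r$ in $W_{j-1}$, and at most $r(e'+2)$ in $W$. By hypothesis, the radical generates $F$ at $x$. Then the radical and $W_{j-1}(-x)$ together span $W_{j-1}$, which forces $\omega=0$. Therefore $j=0$, and $\cW$ is integrable.

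Let $\Delta$ be a small ball in the leaf through $z$, and let $Y_0$ be the Zariski closure of $\Phi(\cC_\Delta)$. It is irreducible. It is not uniruled, since it contains a very general point of $X$. The map $\Phi|_{\cC_\Delta}$ has generic rank $r+1$, so $\dim Y_0\geq r+1$.

Let $F'\subseteq F$ be the subsheaf generated by $W$. It has no trivial quotient, since hyperplanes of $W$ generate generically. Being globally generated, it therefore has $\mu_{\min}(F')>0$.

Let $H$ be ample on $X$. Filter the image of $H^0(X,H^m)$ in $H^0(\cC_\Delta,\Phi^*H^m)$ by order of vanishing along $C$. Near a general point of $C$, the map $\Phi|_{\cC_\Delta}$ is a submersion onto a manifold in which $C$ has normal bundle $F$. So the $j$th graded piece embeds in
\[
H^0(C,\operatorname{Sym}^jF'^\vee\otimes f^*H^m)\subseteq\operatorname{Sym}^jW^\vee\otimes H^0(C,f^*H^m).
\]
The bundle on the left has rank $\binom{j+r-1}{r-1}$, and its slopes are at most $m\deg f^*H-j\mu_{\min}(F')$. Thus only $j=O(m)$ contribute, each with dimension $O(m^r)$. The Hilbert function of $Y_0$ is therefore $O(m^{r+1})$, and $\dim Y_0=r+1$.

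Let $Y$ be a smooth projective model of $Y_0$. The meromorphic map $\cC_\Delta\dashrightarrow Y$ is defined in codimension one. Hence it is holomorphic over the complement of a proper analytic subset of $\Delta$. A very general point of $\Delta$ is very general in $Z$, and its curve meets the open set where $Y_0$ and $Y$ agree. This family has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniruled}]
Suppose that $X$ is not uniruled. By \eqref{setup}, $e+2>4\sqrt g$. Lemma \ref{subbundle}(2) gives a line subbundle $F\subseteq N$ such that $W=V\cap H^0(F)$ has dimension greater than $3\sqrt g$. By \eqref{BN}, $\deg F\geq g$, so $\deg N/F\leq g-2$.

By Lemma \ref{subbundle}(1) and \eqref{BN}, the excess $e'$ of $(N/F,V/W)$ is at most $\sqrt g-1$. Hence $\dim W>e'+2$, and Proposition \ref{leaves} applies with $r=1$. It gives a very general curve mapping birationally onto its image in a minimal non-uniruled surface, with $h^0(\cls N_{f'})>3\sqrt g$. This contradicts Proposition \ref{surface}.
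\end{proof}

The passage from uniruledness to rational connectedness follows the strategy of \cite{L24}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X'$ be a resolution of the subvariety swept out by the family. The general embedding lifts to an embedding in $X'$. Let $X'\dashrightarrow R$ be the MRC fibration, with $R$ smooth and projective. By \cite{GHS03}, $R$ is not uniruled.

If the general curve were not contracted, then $R$ would be covered by a family of non-constant morphisms with variation $3g-3>\dim R-3+4\sqrt g$. This contradicts Theorem \ref{uniruled}. So the general curve lies in a general fiber, which is smooth, projective and rationally connected. This fiber has dimension at least two.

Suppose it is a surface, hence rational. Since $\dim R<3g-3$, the general curve moves in this surface with non-constant moduli. On a rational surface, algebraic and linear equivalence agree. We obtain a rational curve through a general point of $\cls M_g$. This is impossible, since $\cls M_g$ is of general type for $g\geq22$ \cite{HM82,EH87,FJP25}.

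Thus the fiber has dimension at least three. It maps birationally onto the required subvariety of $X$.
\end{proof}

The following example uses the slicing method of Kresch and Vistoli \cite{KV04}.

\begin{prop}\label{example}
For $g\geq3$ and $n\geq3g-2$, there is a smooth projective $n$-fold that contains every smooth curve of genus $g$ and has no rationally connected subvariety of dimension greater than one.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the projectivization of $(\pi_*\omega^{\otimes3})^{\oplus3g}$ over the stack $\cls{\mathcal M}_g$. A nontrivial automorphism of a stable curve does not act by a scalar on $H^0(\omega^{\otimes3})$. So the points of $\mathcal P$ with nontrivial stabilizer have codimension at least $3g$.

Let $A$ be an abelian variety of dimension $6g$. In the projective coarse space of $\mathcal P\times A$, let $B$ be a general complete intersection of very ample divisors with $\dim B=3g-3$. It avoids the points with nontrivial stabilizer, and it surjects onto $\cls M_g$.

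Pairs of distinct points with the same image in $A$ form a set of dimension $2\dim\mathcal P+6g$. Containing such a pair imposes $2\dim\mathcal P+6g+6$ conditions on $B$. Hence $B\to A$ is injective, and $B$ contains no rational curve.

The universal curve over $B$ is projective of dimension $3g-2$. It is smooth by Bertini's theorem, since $\cls{\mathcal M}_{g,1}$ is smooth. Its rationally connected subvarieties lie in fibers over $B$. For larger $n$, take the product with an abelian variety.
\end{proof}

For Theorem \ref{constant} we need two facts about smooth projective threefolds. A non-uniruled threefold has $\kappa\geq0$, and if $\kappa=0$ it has a terminal minimal model with torsion canonical class \cite{K92}. There is also an absolute constant $m_0$ such that $h^0(m_0K)\geq2$ whenever $\kappa\geq1$; see \cite{VZ09} and the references there.

\begin{lem}\label{kappa}
A smooth projective threefold with $\kappa=0$ has a smooth projective birational model over a field of transcendence degree $\tau$, where either $\tau\leq24$ or $\tau\leq h^{2,1}$ of some Calabi--Yau threefold.
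\end{lem}

\begin{proof}
Let $Y_1$ be a minimal model and let $Y_2\to Y_1$ be its index one cover. Then $Y_2$ is terminal, $K_{Y_2}\sim0$, and $Y_1$ is the quotient of $Y_2$ by a finite cyclic group.

Suppose $h^1(\cO_{Y_2})>0$. The Albanese map of $Y_2$ is an \'etale fiber bundle \cite[Theorem 8.3]{K85}. Since the singularities of $Y_2$ are isolated, it is smooth. By the Beauville--Bogomolov theorem, it has an \'etale cover that is abelian or the product of a K3 surface and an elliptic curve. Thus $h^1(T_{Y_2})\leq21$ and $h^0(T_{Y_2})\leq3$. By Lemma \ref{count}(3), $Y_2$ and a generator of the group are defined in transcendence degree at most $24$.

Suppose $h^1(\cO_{Y_2})=0$, and let $Y_3\to Y_2$ be a small projective $\mathbb Q$-factorialization. The Kuranishi space of $Y_3$ is smooth \cite{N94}, and $Y_3$ deforms to a smooth Calabi--Yau threefold \cite{NS95}. As $Y_3$ has no vector fields, its Kuranishi family is universal at nearby points. So its dimension is $h^{2,1}$ of the smoothing, and Lemma \ref{count}(3) gives the bound for $Y_3$.

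The Picard scheme of $Y_3$ and the automorphism scheme of $Y_2$ are discrete. Hence $Y_2$ and $Y_1$ are defined over any algebraically closed field of definition of $Y_3$. In both cases we finish by resolving $Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
The second assertion follows from the first exactly as in the proof of Theorem \ref{main}. For the first, put $\epsilon=1/(4m_0)$, and fix an integer $c_1\geq\max(c(1/3),c(\epsilon))$. We take $c=18c_1+40$.

Suppose that $X$ is not uniruled and $\nu>n+c$. By \eqref{setup} and Lemma \ref{subbundle}(1), $g>e>c$.

Suppose that some line subbundle $L\subseteq N$ has $\dim(V\cap H^0(L))\geq e-9c_1-4$. This dimension exceeds $9c_1+36$, while the excess of the quotient is at most $9c_1+5$. Proposition \ref{leaves} then contradicts Proposition \ref{surface}. So there is no such $L$.

Take $F$ as in Lemma \ref{subbundle}(3), and put $W=V\cap H^0(F)$. Then $\dim W\geq e-3c_1$, and the quotient has excess $e'\leq3c_1$. By the previous paragraph, $F$ has rank two and is generically generated by every subspace of $W$ of codimension at most $6c_1+4$. Proposition \ref{leaves} gives a non-uniruled threefold $Y$ and a family with very general member $f':C'\to Y$.

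Let $F'\subseteq\cls N_{f'}$ be the subsheaf generated by $W$, and let $Q$ be its Harder--Narasimhan quotient of least slope. The kernel of $W\to H^0(Q)$ does not generate generically, so $h^0(Q)>c_1$. By Proposition \ref{bundles}, $\mu(Q)>(1-\epsilon)(g-1)$. Hence
\[
K_Y\cdot C'\leq2g-2-\deg F'<2\epsilon(g-1)<\frac g{2m_0}.
\]

If $\kappa(Y)\geq1$, a pencil in $|m_0K_Y|$ defines a non-constant rational function on $Y$. By this degree bound and \eqref{BN}, the function is constant on each very general curve of the family. It therefore descends to a non-constant function on the base. The kernel of its differential is a hyperplane of $W$ that does not generate generically, a contradiction.

Thus $\kappa(Y)=0$. Choose the model $Y$ as in Lemma \ref{kappa}. By Lemma \ref{subbundle}(1), $h^0(\cls N_{f'})\leq g+1$. Lemma \ref{count}(2) now gives $\tau\geq2g-4>24$. So some Calabi--Yau threefold has $h^{2,1}\geq2g-4$, contrary to the hypothesis.
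\end{proof}

\section{Acknowledgments}

The problem, the use of the normal sheaf, and the reduction through the MRC fibration come from \cite{L24}. The counting argument for algebraicity in Proposition \ref{leaves} is classical; see Hartshorne \cite{H68} and Bogomolov--McQuillan \cite{BM16}. Narrow tensors are known elsewhere as matrix product states or read-once branching programs of width two, and separating their terms by weights is an idea from polynomial identity testing \cite{AGKS15}.

\end{document}
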